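\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The thirteen genera of maximally symmetric surfaces in $S^3$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Wang, Zhang and Zimmermann proved that a group of order $12(g-1)$ can act
on a pair $(S^3,\Sigma_g)$, with $\Sigma_g$ unknotted and both orientations
preserved, exactly when $g=2$, 3, 4, 5, 6, 9, 11, 17, 25, 97, 121, 241 or 601.
Their proof inspects Dunbar's tables of spherical 3-orbifolds.

We obtain these genera by projecting four generators of the group to
$SO(3)\times SO(3)$, and we construct an unknotted surface for each of them.
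Neither the list of spherical orbifolds nor the list of finite subgroups of
$SO(4)$ is used. We also give a short proof of the same authors' results on
abelian and cyclic groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\Sigma_g$ is a closed connected orientable surface of genus $g>1$.
Groups are finite, embeddings are smooth, and actions are smooth, faithful and
preserve the orientations of both $\Sigma_g$ and $S^3$.

A group acting on $\Sigma_g$ has order at most $84(g-1)$ by Hurwitz's theorem.
For a handlebody of genus $g$, Zimmermann \cite{Zi} found the bound $12(g-1)$.
The corresponding problem for the 3-sphere was posed in \cite{WWZZ1}, whose
terminology we keep. An action on $\Sigma_g$ is \emph{extendable} if it is the
restriction of an action on $S^3$ for some embedding $\Sigma_g\subset S^3$.
The embedding is \emph{unknotted} if both sides are handlebodies. The numbers
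$OE_g$, $AE_g$ and $CE_g$ are the largest orders of extendable actions of
arbitrary, abelian and cyclic groups. A superscript $o$ means that only
unknotted embeddings are allowed.

The main theorem of \cite{WWZZ1} lists the genera with $OE^o_g=12(g-1)$. Its
proof uses handlebody orbifolds to describe the singular set of $S^3/G$ as a
2-bridge link with two tunnels. It then finds these graphs in Dunbar's
classification \cite{Du1,Du2}, and gets the group orders from \cite{Du2} and
from branched coverings of torus links. The sequel \cite{WWZZ2} determines $OE_g$
for every $g$, again from Dunbar's classification. So the statements below are
known, and our contribution is their proof.

In Section 2 we prove the main theorem (Theorem \ref{main}). A group of order
$12(g-1)$ is generated by three half-turns whose product is a rotation of order
3. This leaves three possibilities for each of its two images in $SO(3)$, and
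comparing the images gives the thirteen genera. The use of these two images and
their common quotient is due to Goursat \cite{Go}; see also \cite{CS}. Subgroups
of a product of polyhedral groups also serve in \cite{WWZZ2}, for a few
exceptional entries of Dunbar's tables.

In Section 3 we find $AE_g$ and $CE_g$ by diagonalizing the group (Theorem
\ref{abelian}). The pairing of branch points used there appears, for general
abelian actions which bound, in \cite{RZ}.

In Section 4 we construct the unknotted surfaces which attain all these bounds.
Examples \ref{planar}--\ref{polytope} are versions of examples in \cite{WWZZ1}.
Example \ref{star} has the groups of \cite[Example 4.10]{WWZZ1}, but does not need
Dunbar's fundamental domains. Its graph of genus 241 is known in physics as
polytope 240 \cite{MDSB}. Example \ref{forms} gives the genera 4, 9, 25, 121 at
once from Milnor's fibration \cite{Mi} of Klein's polyhedral forms, in place of the
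Dehn surgeries of \cite{WWZZ1}. Symmetric minimal surfaces of these genera are
built from the Hopf fibration in \cite{BWW}.

We use one deep theorem, which the earlier proofs also need before Dunbar's
tables can be applied: \emph{a smooth action of a finite group on $S^3$ is
smoothly conjugate to an orthogonal action} (\cite[Theorem E]{DL}; see \cite{BLP}
for non-free orientation-preserving actions). The other tools are classical. They
are the Riemann--Hurwitz formula, the finite subgroups of $SO(3)$, quaternions
and regular polytopes \cite{CS,Co}, and regular neighborhoods \cite{RS}.

\section{Extendable actions of order $12(g-1)$}

Let $G$ act on $(S^3,\Sigma_g)$. By the theorem just quoted we take
$G\subset SO(4)$. A nontrivial element of $SO(4)$ with a fixed point in $S^3$ is
called a \emph{rotation}. It fixes a plane of $\R^4$, which meets $S^3$ in a great
circle, its \emph{axis}. Since $G$ preserves both orientations, it preserves each
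side of $\Sigma_g$. Hence the stabilizer of a point of $\Sigma_g$ fixes the normal
vector there. So this stabilizer is cyclic, and all axes of $G$ are transverse to
$\Sigma_g$.

If $\Sigma_g/G$ has genus $h$ and branch points of orders $m_1,\dots,m_s$, the
Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
\frac{2g-2}{|G|}=2h-2+\sum_{j=1}^s\Bigl(1-\frac1{m_j}\Bigr).
\end{equation}
When $h=0$, loops around the branch points give rotations of orders
$m_1,\dots,m_s$ which generate $G$ and have product $1$.

Identify $\R^4$ with the quaternions. Every element of $SO(4)$ has the form
$x\mapsto pxq^{-1}$, for a pair $(p,q)$ of unit quaternions which is unique up to
a common sign. Conjugation of the imaginary quaternions by $p$ and by $q$ defines
homomorphisms
$$\lambda,\rho:SO(4)\to SO(3),\qquad \ker\lambda\cap\ker\rho=\{\pm1\}.$$
We need two facts about them.

(a) \emph{The only involution in $\ker\rho$ is $-1$.} Indeed $\ker\rho$ is the
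group of left multiplications by unit quaternions.

(b) \emph{Both $\lambda$ and $\rho$ preserve the order of a rotation.} Indeed, if
$x\mapsto pxq^{-1}$ fixes $v\in S^3$, then $p=vqv^{-1}$. So $p$ and $q$ are
conjugate, and the map is conjugate to $x\mapsto qxq^{-1}$ by left multiplication
by $v$.

Recall that a finite subgroup of $SO(3)$ is cyclic, dihedral ($D_n$, of order
$2n$), or isomorphic to $A_4$, $S_4$ or $A_5$. A non-cyclic one has exactly three
non-free orbits on $S^2$, and the orders $n_j$ of their stabilizers satisfy
$1/n_1+1/n_2+1/n_3>1$.

\begin{theorem}\label{main}
For every $g>1$ we have $OE^o_g\le OE_g\le 12(g-1)$. Each of the equalities
$OE^o_g=12(g-1)$ and $OE_g=12(g-1)$ holds if and only if
$$g\in\{2,\,3,\,4,\,5,\,6,\,9,\,11,\,17,\,25,\,97,\,121,\,241,\,601\}.$$
\end{theorem}

\begin{proof}
Examples \ref{planar}, \ref{polytope}, \ref{star} and \ref{forms} give an unknotted
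surface with a group of order $12(g-1)$ for each listed genus. Conversely, let
$G$ act on $(S^3,\Sigma_g)$, for any embedding, with $|G|\ge12(g-1)$.

\medskip
(I) \emph{The branch points.} The right side of (\ref{RH}) lies in $(0,1/6]$.
Hence $h=0$, and either $s=3$, or $s=4$ and the orders are $2,2,2,3$.

Suppose $s=3$. Then $G$ is generated by rotations $x,y$ such that $xy$ fixes some
$v\in S^3$. The vector $u=(y-1)v=(x^{-1}-1)v$ is orthogonal to the fixed planes of
both $x$ and $y$. If $u=0$, both planes contain $v$. If $u\ne0$, both lie in the
3-space $u^\perp$, so again they share a line. Thus $G$ fixes two points
$\pm w\in S^3$ and is a subgroup of $SO(w^\perp)=SO(3)$.

If $G$ is cyclic, it has a single axis, which it fixes pointwise. This circle
crosses $\Sigma_g$ an even number of times, contradicting $s=3$. If $G$ is not
cyclic, then $\pm w\notin\Sigma_g$, and the meridians from $w$ to $-w$ with
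nontrivial stabilizer form three orbits. Choose one meridian from each. Their
crossings with $\Sigma_g$ correspond bijectively to the three branch points.
Having the same endpoints, the three meridians cross $\Sigma_g$ equally often
modulo 2, so each crosses once. Then $\sum1/m_j>1$, which makes (\ref{RH})
negative, a contradiction.

Therefore $|G|=12(g-1)$, and $G$ is generated by rotations $a,b,c,d$ of orders
$2,2,2,3$ with $abcd=1$. Let $N$ be the normal closure of $d$. The group $G/N$ is
generated by $a$ and $b$, and $a^2=b^2=(ab)^2=1$ holds in it. So
\begin{equation}\label{four}
|G/N|\le4.
\end{equation}

\medskip
(II) \emph{Each of $L=\lambda(G)$ and $R=\rho(G)$ is $D_6$, $S_4$ or $A_5$.}
By (b), each is generated by three involutions whose product has order 3. This
excludes cyclic groups and $A_4$. In a dihedral group the product lies in the
cyclic subgroup of index 2. So exactly two of the three involutions lie outside
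that subgroup, and the third is the central involution $z$. The product of those
two is $z$ times an element of order 3, so it has order 6 and its cube is $z$.
Hence the group is $D_6$.

\medskip
(III) \emph{The order of $G$.} Let $K_\lambda$ and $K_\rho$ be the kernels of
$\lambda$ and $\rho$ in $G$. Then $Q=G/K_\lambda K_\rho$ is a quotient of both $L$
and $R$. Put $\varepsilon=|G\cap\{\pm1\}|$. From
$|K_\lambda K_\rho|=|K_\lambda||K_\rho|/\varepsilon$ we get
\begin{equation}\label{order}
12(g-1)=|G|=\varepsilon\,\frac{|L|\,|R|}{|Q|}.
\end{equation}
In particular $|K_\rho|=\varepsilon|L|/|Q|$. So by (a), $\varepsilon=2$ whenever
$|L|/|Q|$ is even. Conjugating $G$ by $x\mapsto\bar x$ interchanges $L$ and $R$, so
we may assume $|L|\ge|R|$. There are four cases.

\smallskip
(1) $L=D_6$. Then $R=D_6$, and $\lambda\times\rho$ maps $N$ into $\Z_3\times\Z_3$
with kernel of order at most 2. A Sylow 3-subgroup of $N$ thus has index at most
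2. It is normal, so it contains every conjugate of $d$ and equals $N$. Hence
$|N|\le9$, and (\ref{four}) gives $|G|\le36$. So $g=2$, $3$ or $4$.

\smallskip
(2) $L=S_4$ or $A_5$, and $|Q|=|L|$. Then $|R|=|L|$ and $|G|=\varepsilon|L|$. So
$g=3$, $5$, $6$ or $11$.

\smallskip
(3) $L=A_5$ and $|Q|<|L|$. Then $Q=1$ and $\varepsilon=2$, and (\ref{order}) gives
$g-1=10|R|$. So $g=121$, $241$ or $601$.

\smallskip
(4) $L=S_4$ and $|Q|<|L|$. Then $|Q|\in\{1,2,6\}$ and $\varepsilon=2$, and
(\ref{order}) gives $g-1=4|R|/|Q|$.

Let $R=D_6$. If $Q=1$, then $G$ maps onto $S_4\times D_6$, and hence onto
$(\Z_2)^3$. This map kills $N$, contradicting (\ref{four}). So $g=25$ or $9$.

Let $R=S_4$. If $|Q|=2$, then $\lambda(x)$ and $\rho(x)$ have the same sign for
every $x\in G$. Since $abc$ is even, one of $a,b,c$ is even, and both its images lie
in the normal four-group $V\subset S_4$. The image of $G$ in $S_4/V\times S_4/V$ is
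then generated by the other two involutions, whose product has order 3 there.
This image has order 6, so $|(\lambda\times\rho)(G)|\le6|V|^2=96$. But
$|(\lambda\times\rho)(G)|=288$ by (\ref{order}). So $|Q|\ne2$, and $g=97$ or $17$.
\end{proof}

\section{Extendable abelian and cyclic actions of maximum order}

\begin{theorem}\label{abelian}
We have $AE_g=AE^o_g=2g+2$. Also $CE_g=CE^o_g$, and this number is $2g+2$ for even
$g$ and $2g-2$ for odd $g$.
\end{theorem}

\begin{proof}
Examples \ref{planar} and \ref{wheel} attain these orders on unknotted surfaces.
Now let an abelian group $G\subset SO(4)$ act on $(S^3,\Sigma_g)$ with $|G|>2g-2$.
We must show that $|G|\le2g+2$, and that $g$ is even if $G$ is cyclic.

\medskip
(I) Suppose $G$ is diagonalizable over $\R$. Then $G\subset(\Z_2)^3$, and $G$ is
not cyclic because $|G|>2$. If $|G|=8$, then (\ref{RH}) shows that 4 divides
$2g-2$, so $g\ge3$. Hence $|G|\le2g+2$.

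\medskip
(II) Otherwise $\R^4$ has an irreducible summand of dimension 2, on which $G$ acts
through $SO(2)$. As determinants are 1, it also acts through $SO(2)$ on the
orthogonal plane. Let $C_1,C_2$ be the unit circles of the two planes, and let $G_i$
be the subgroup fixing $C_i$ pointwise. Then $G_1\cap G_2=1$, every point of $C_i$
has stabilizer $G_i$, and $G$ acts freely off $C_1\cup C_2$.

If $G_i\ne1$, the branch points on the circle $C_i/G$ cut it into arcs which come
alternately from the two sides of $\Sigma_g$, so their number is even. Thus the
branch points form $k$ pairs, of orders $n_1,\dots,n_k$ say, each pair lying on one
circle. By (\ref{RH}),
$$0<\frac{g-1}{|G|}=h-1+\sum_{j=1}^k\Bigl(1-\frac1{n_j}\Bigr)<\frac12 .$$
This forces $h=0$ and $k=2$. In particular $G$ is generated by the stabilizers of
points of $\Sigma_g$.

If both pairs lie on the same circle, then $|G|=n_1=n_2=g+1$, and $|G|>2g-2$
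gives $g=2$. If not, then $G=G_1\times G_2\cong\Z_{n_1}\times\Z_{n_2}$, and
$$g=(n_1-1)(n_2-1),\qquad 2g+2-|G|=(n_1-2)(n_2-2)\ge0 .$$
When this group is cyclic, one of $n_1,n_2$ is odd, so $g$ is even.
\end{proof}

\section{Explicit models of the large symmetries of $(S^3,\Sigma_g)$}

All but the last example come from graphs. Let $\Gamma\subset S^3$ be a connected
graph with geodesic edges and genus $g=1-\chi(\Gamma)$, invariant under a finite
group $G\subset SO(4)$. A thin invariant neighborhood of $\Gamma$, with corners
rounded, is a handlebody bounded by an invariant surface $\Sigma_g$. The group
preserves the sides of $\Sigma_g$, hence its orientation. It acts faithfully on
$\Sigma_g$ because a nontrivial element fixes at most a circle. We call $\Gamma$
unknotted if this surface is unknotted.

In the cell decompositions below, all closed cells are embedded polyhedral balls.

\begin{lemma}\label{unknot}
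Let $\Gamma$ be a connected subgraph of the 1-skeleton of a cell decomposition of
$S^3$. Suppose that every edge not in $\Gamma$ lies in a 2-cell whose other edges
are all in $\Gamma$. Then $\Gamma$ is unknotted. In particular the whole 1-skeleton
is unknotted.
\end{lemma}

\begin{proof}
Choose one such 2-cell for each missing edge, and let $U$ be the union of $\Gamma$
and the chosen cells. Each missing edge lies in exactly one chosen cell, so $U$
collapses to $\Gamma$. Hence $U$ and $\Gamma$ have ambient isotopic regular
neighborhoods \cite[Chapter 3]{RS}. The exterior of $U$ is a regular neighborhood of
the complex dual to the cells not in $U$. This complex is a graph, because $U$
contains the 1-skeleton. The exterior has connected boundary, so it is a
handlebody.
\end{proof}

\begin{example}[$g=2,3,5,11$, and abelian groups]\label{planar}
Embed $O(3)$ in $SO(4)$ by $A\mapsto\operatorname{diag}(A,\det A)$. A cell
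decomposition of the equator $S^2$, together with the two hemispheres of $S^3$, is
a cell decomposition of $S^3$. If it has $g+1$ faces, its 1-skeleton is an
unknotted graph of genus $g$.

The tetrahedron, cube and dodecahedron give $g=3$, $5$, $11$. Their symmetry groups
in $O(3)$ have orders $24$, $48$, $120$, in each case $12(g-1)$.

For any $g>1$ we can also take $g+1$ equally spaced meridians of $S^2$. Their
symmetry group has order $4(g+1)$, which is $12(g-1)$ for $g=2$. The rotations about
the poles and the reflection exchanging the poles generate $\Z_{g+1}\times\Z_2$.
This abelian group has order $2g+2$, and it is cyclic for even $g$.
\end{example}

\begin{example}[cyclic groups of order $2g-2$]\label{wheel}
Let $n=g-1\ge2$ and $\zeta=e^{\pi i/n}$, and regard $S^3$ as the unit sphere of
$\C^2$. The $n$ disks $\{(t\zeta^{2k},z_2)\in S^3: t\ge0\}$, $0\le k<n$, have a
common boundary circle and cut $S^3$ into $n$ balls. Divide the $k$-th disk in two
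along its diameter $z_2\in\zeta^k\R$. The resulting 1-skeleton has $2n$ vertices
and $3n$ edges, so it is an unknotted graph of genus $g$. It is invariant under
$(z_1,z_2)\mapsto(\zeta^2z_1,\zeta z_2)$, which has order $2g-2$.
\end{example}

\begin{example}[$g=6,17,601$]\label{polytope}
Project the boundary of a regular 4-polytope radially to $S^3$, and take its
1-skeleton and its group $G$ of orientation-preserving symmetries. We get
$|G|=12(g-1)$ in the following three cases \cite{Co}.
\begin{center}
\begin{tabular}{l|rrrr}
 & vertices & edges & $g$ & $|G|$\\ \hline
4-simplex & 5 & 10 & 6 & 60\\
4-cube & 16 & 32 & 17 & 192\\
120-cell & 600 & 1200 & 601 & 7200
\end{tabular}
\end{center}
\end{example}

\begin{example}[$g=97,241$]\label{star}
Put $\omega=(1+i)/\sqrt2$ and $\tau=(1+\sqrt5)/2$. We use the standard models of
the binary polyhedral groups \cite{CS,Co}. The group $T^*$ consists of
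$\pm1,\pm i,\pm j,\pm k$ and $\frac12(\pm1\pm i\pm j\pm k)$, the vertices of a
24-cell. It has index 2 in $O^*=T^*\cup T^*\omega$. The group $I^*$ consists of $T^*$
and the even coordinate permutations of $\frac12(\pm\tau,\pm1,\pm\tau^{-1},0)$. Its
120 elements are the vertices of a 600-cell, which has 720 edges. Their length
$\ell=\tau^{-1}$ is the least distance between two elements of $I^*$.

Let $X=T^*$ or $I^*$. The points of $X$ nearest to $\omega$ are, respectively,
$$1,\ i,\ \tfrac12(1+i\pm j\pm k)\qquad\text{and}\qquad
\tfrac12(\tau+i\pm\tau^{-1}j),\ \tfrac12(1+\tau i\pm\tau^{-1}k).$$
They span an octahedral or tetrahedral facet $F$ of the polytope, whose center
projects to $\omega$. Let $\Gamma$ be the graph which joins $x\omega$ to the vertices
of $xF$, for each $x\in X$.

\emph{Every edge of the polytope lies in some $xF$.} For $T^*$ the facets $xF$ have
distinct centers, so they are all 24 facets. For $I^*$, let $m,m'\in\R^4$ be
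midpoints of edges of the regular tetrahedron $F$. Then $|m-m'|\le\ell/\sqrt2$. But
for $1\ne x\in I^*$,
$$|xm-m|=|x-1|\,|m|\ge\ell\sqrt{1-\ell^2/4}>\ell/\sqrt2 .$$
So $xm\ne m'$. The $120\cdot6$ edges of the tetrahedra $xF$ are therefore distinct,
and they are all 720 edges.

Subdivide each $xF$ as a cone from its center and project to $S^3$. The new edges
form $\Gamma$, and each old edge lies in a triangle with two new edges. Hence
$\Gamma$ is connected, and it is unknotted by Lemma \ref{unknot}.

The edges of $\Gamma$ are exactly the shortest geodesics between the sets $X$ and
$X\omega$. So $\Gamma$ is invariant under every isometry which preserves or
exchanges these two sets. Left multiplication by $X$ preserves both. Right
multiplication by $O^*$ permutes the cosets $T^*$ and $T^*\omega$, hence it permutes
$X=XT^*$ and $X\omega=XT^*\omega$. When $X=T^*$, left multiplication by $O^*$ also
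permutes them. The maps $x\mapsto pxq^{-1}$ with $(p,q)$ in $O^*\times O^*$,
respectively $I^*\times O^*$, thus form a group $G$ preserving $\Gamma$, and
\begin{align*}
X=T^*:&\quad g=24\cdot6-48+1=97, & |G|&=48\cdot48/2=12\cdot96,\\
X=I^*:&\quad g=120\cdot4-240+1=241, & |G|&=120\cdot48/2=12\cdot240.
\end{align*}
\end{example}

\begin{example}[$g=4,9,25,121$]\label{forms}
Identify $\C P^1$ with the round 2-sphere, so that $U(2)$ acts through $SO(3)$ and
complex conjugation acts as a reflection. Let $P\subset\C P^1$ be the vertex set of
an equilateral triangle in a great circle, or of a regular tetrahedron, octahedron
or icosahedron. It has $n=3$, $4$, $6$ or $12$ points, and is preserved by exactly
$6(n-2)$ elements of $SO(3)$. Place $P$ so that complex conjugation preserves it.
Then there is a homogeneous polynomial $f(z_1,z_2)$ of degree $n$, with real
coefficients, which has a simple zero at each point of $P$. Put
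$$\Sigma=\{z\in S^3\subset\C^2:\operatorname{Re}f(z)=0\}.$$

Since the zeros are simple, $df\ne0$ on $\C^2\setminus\{0\}$. By homogeneity, $0$ is
then a regular value of both $f|S^3$ and $\operatorname{Re}f|S^3$. So $\Sigma$ is
smooth, and $B=S^3\cap f^{-1}(0)$ is a link. The identity
$f(e^{it}z)=e^{int}f(z)$ shows that $\arg f$ is an open book decomposition of $S^3$
with binding $B$, whose pages are the rotated copies $e^{it}F$ of
$$F=\{z\in S^3: f(z)\in[0,\infty)\}.$$
The Hopf map makes the interior of $F$ an $n$-fold covering of $\C P^1\setminus P$.
A loop around a simple zero permutes the $n$ sheets cyclically. So $F$ is connected,
and $\chi(F)=n(2-n)$.

Each side of $\Sigma$ is the union of the pages over a half circle. This is
$F\times[0,1]$ with $\partial F\times[0,1]$ pinched to $\partial F$, a handlebody.
Hence $\Sigma$ is unknotted, of genus
$$g=1-\chi(F)=(n-1)^2=4,\ 9,\ 25,\ 121.$$

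Lift an element of $SO(3)$ preserving $P$ to $A\in U(2)$. Then $f\circ A=\mu f$ for a
constant $\mu$, and comparing the maxima of the moduli on $S^3$ gives $|\mu|=1$. So
exactly $n$ of the lifts $e^{it}A$ preserve $f$, and the stabilizer of $f$ in $U(2)$
has order $6n(n-2)$. The map $(z_1,z_2)\mapsto(\bar z_1,\bar z_2)$ lies in
$SO(4)\setminus U(2)$, normalizes this stabilizer and preserves
$\operatorname{Re}f$. Adjoining it gives a subgroup of $SO(4)$ which preserves
$\Sigma$ and each of its sides, and has order
$$12n(n-2)=12(g-1).$$
\end{example}

\end{document}
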